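\documentclass{amsart}
\usepackage{amssymb,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathbf D}
\newcommand{\VV}{\mathbf V}
\newcommand{\LL}{\mathbf L}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\TT}{\mathcal T}
\newcommand{\SC}{\mathcal S}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\XX}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Th}{\mathfrak T}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Lang}{\mathrm{Lang}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\yo}{\mathbf y}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ret}{\mathtt{ret}}
\newcommand{\doo}{\mathtt{do}}
\newcommand{\up}{{\uparrow}}
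\newcommand{\dn}{{\downarrow}}

\begin{document}

\title[The Centre of a Strong Monad]{The Centre of a Strong Monad:
Representation, Completeness and Internal Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centre of a strong monad consists of the effects that commute with all
others. Carette, Lemonnier and Zamdzhiev proved soundness, completeness and
internal language theorems for a lambda calculus with a central submonad. We
prove such theorems for the centre itself. They rest on a representation
theorem: a central submonad becomes the centre after a fully faithful embedding
if and only if it is closed under zigzags, a relative form of Moggi's equalising
requirement. The embedding can be taken into a presheaf category, and it
preserves limits and internal homs. It follows that one new rule, with an
equational premise, axiomatises the centre. We show that this rule can be
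neither omitted nor restricted to zigzags of bounded length. For the calculus
without axioms, we prove completeness for the centre of a single monad on sets,
a finite model property, and decidability.
\end{abstract}

\maketitle

\section{Introduction}

A computation is \emph{central} if it commutes with every other computation.
Carette, Lemonnier and Zamdzhiev \cite{CLZ} showed that, under mild assumptions,
the central computations of a strong monad $\TT$ form a submonad, the
\emph{centre} of $\TT$. They introduced the Central Submonad Calculus (CSC),
which has a second monadic type $\SC A$ for central computations. Their main
result is that CSC is sound, complete and an internal language for models in
which $\SC$ is \emph{some} central submonad. They leave the centre itself aside,
observing that it appears to call for a logic with quantifiers
\cite[\S6.2]{CLZ}. The difficulty is that centrality refers to all effects of a
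model, including those which the syntax cannot name. We answer the resulting
question:
\begin{center}
\emph{Which central submonads are centres, and which calculus describes the
centre exactly?}
\end{center}

One might hope that every central submonad becomes the centre once enough new
types and effects are added. This is false: the inverse of a central effect is
always central, but it need not belong to the submonad. More generally,
centrality propagates along \emph{zigzags}. We prove that this is the only
obstruction, for every strong monad on a small symmetric monoidal category
(Theorems \ref{th:rep} and \ref{th:centres}). The proof adjoins a single effect,
which returns an opaque \emph{timestamp}. It creates no new computations between
the old types, and it commutes with an old computation only when a zigzag forces
it to.

The computational reading is a new rule: a term may be given the type $\SC B$ if
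it provably commutes with a variable of type $\TT G$, where $G$ is a fresh type.
For every theory, the resulting \emph{Centre Calculus} is sound and complete for
models in which $\SC$ is exactly the centre, and one presheaf topos suffices
(Theorem \ref{th:complete}). It is an internal language for these models and
their full submodels (Theorem \ref{th:internal}). These statements are sharp
(Theorem \ref{th:sharp}): CSC is incomplete for centres, no bound on the length
of zigzags repairs this, and the full submodels cannot be left out. Finally, for
the calculus without axioms, we replace the term model in the completeness
theorem of \cite{CLZ} by one explicit monad on $\Set$ with its centre, and also
by finite models (Theorem \ref{th:set}).

\paragraph{Related Work}
The closest work is \cite{CLZ}, whose definitions we use. Premonoidal centres
are due to Power and Robinson \cite{PR}. Centres and commutants of monads are
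also studied in \cite{LW,GLF}, within a fixed base category.

Zigzags come from Isbell's description of dominions of semigroups \cite{Isbell}.
We use them in the tensor form due to Stenstr\"om \cite{Stenstrom}; for
categories, see \cite{Mitchell}. Our timestamp resembles the letter adjoined in
the proof of Isbell's theorem by HNN extensions \cite{Higgins}. In our setting
the old hom-sets must stay the same, and the monad, its strength and the function
types must all be preserved. The passage from Freyd categories to monads on
presheaves is standard \cite{Power}.

For the identity submonad, our closure condition is Moggi's equalising
requirement \cite{Moggi}. Thunkable morphisms are known to be central
\cite{Fuhrmann}, and the converse holds for double negation monads \cite{MMM}.
Corollary \ref{cor:thunk} gives a converse for arbitrary monads, by allowing
extensions. The results of \S\ref{sec:set} are analogues of theorems of Friedman
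\cite{Friedman} and Statman \cite{Statman} on the simply-typed
$\lambda$-calculus. Their proof adapts the inversion of evaluation of Berger and
Schwichtenberg \cite{BS}.

\section{Background}

Categories to be embedded are assumed small. As usual, a large category is
covered by passing to a larger universe.

\subsection{Strong Monads and their Centres}

Let $(\TT,\eta,\mu,\tau)$ be a strong monad on a symmetric monoidal category
$\CC$. We write $f;g$ for ``$f$, then $g$'' in the Kleisli category $\CC_\TT$,
and $\circ$ for composition in $\CC$. The morphisms $Jg=\eta\circ g$ are
\emph{pure}. The strengths give \emph{whiskering} functors $W\otimes-$ and
$-\otimes W$ on $\CC_\TT$. A Kleisli morphism $f\colon X\to Y$ \emph{commutes
with} $g\colon X'\to Y'$ if
\[
 (f\otimes X');(Y\otimes g)=(X\otimes g);(f\otimes Y').
\]
It is \emph{central} if it commutes with every $g$. It suffices to test
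$g=\id_{\TT Y'}$, seen as a Kleisli morphism $\TT Y'\to Y'$, for all $Y'$. The
central morphisms form a subcategory $Z(\CC_\TT)$ which contains the pure ones
and is closed under whiskering \cite{PR}.

A \emph{central submonad} is a morphism of strong monads
$\iota\colon\SC\Rightarrow\TT$ whose components are monic and central. The monad
$\TT$ is \emph{centralisable} if for each $Y$ there is a central morphism
$\ZZ Y\to\TT Y$ through which every central $X\to\TT Y$ factors uniquely. In
that case $\ZZ$ is a central submonad, the \emph{centre} \cite[\S3]{CLZ}.

\subsection{The Central Submonad Calculus}\label{sub:csc}

CSC extends the simply-typed $\lambda\beta\eta$-calculus with $1$, $\times$ and
$\to$ by types $\SC A$ and $\TT A$. For $\XX\in\{\SC,\TT\}$ it has terms
$\ret_\XX M$ and $\doo_\XX\,x\leftarrow M;N$, subject to the monad laws. It has a
term $\iota M:\TT A$ for each $M:\SC A$, with $\iota M=\iota N$ iff $M=N$, and
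\begin{gather*}
 \iota(\ret_\SC M)=\ret_\TT M,\qquad
 \iota(\doo_\SC\,x\leftarrow M;N)=\doo_\TT\,x\leftarrow\iota M;\iota N,\\
 \doo_\TT\,x\leftarrow\iota M;\,y\leftarrow N;\,P
 =\doo_\TT\,y\leftarrow N;\,x\leftarrow\iota M;\,P,
\end{gather*}
where $x,y$ are not free in $M,N$ in the last equation. A \emph{theory} adds
ground types, constants, and equalities of types and of terms. We regard term
constructors as annotated with their types. A \emph{CSC-model} is a cartesian
closed category with a strong monad and a central submonad, and morphisms of
models preserve this structure strictly. We use the following results of
\cite[\S6]{CLZ}.
\begin{itemize}
\item[(C1)] An interpretation of a theory $\Th$ in a CSC-model which validates
the axioms validates all derivable equalities. It is then called \emph{sound}.
\item[(C2)] Types and terms $x:A\vdash M:B$, modulo provable equality, form a
CSC-model $\Syn(\Th)$. The canonical interpretation in it is sound and complete,
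and every sound interpretation factors uniquely through it by a morphism of
models.
\item[(C3)] Every CSC-model $\CC$ has an internal language $\Lang(\CC)$, a theory
which proves exactly the equalities true in $\CC$. There are equivalences
$\CC\simeq\Syn(\Lang(\CC))$ of models and $\Th\simeq\Lang(\Syn(\Th))$ of
theories.
\end{itemize}

\subsection{Strong Monads on Presheaves}\label{sub:presheaves}

Let $\VV$ be a small symmetric monoidal category. Its presheaf category
$\widehat\VV$ is symmetric monoidal closed under Day convolution, and the Yoneda
embedding $\yo$ is strong symmetric monoidal. If $\VV$ is cartesian, then
convolution is the cartesian product \cite{Day}. Elements $p\in P(U)$ and
$q\in Q(W)$ determine $p\otimes q\in(P\otimes Q)(U\otimes W)$, and such elements
generate $P\otimes Q$.

A \emph{Freyd action} on $\VV$ consists of an identity-on-objects functor
$J\colon\VV\to\LL$ and a functor $\otimes\colon\VV\times\LL\to\LL$, such that
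$g\otimes Jh=J(g\otimes h)$ and the images under $J$ of the associator and left
unitor are natural in the $\LL$-argument. Right whiskering is defined by
conjugating with the symmetry. A Freyd action gives a strong monad on
$\widehat\VV$ (cf.\ \cite{Power}):
\[
 \TT'Q(U)=\int^{W\in\VV}\LL(U,W)\times Q(W).
\]
Writing $[m,q]$ for its elements, the structure is
\[
 \eta(q)=[\id,q],\qquad \mu[m,[m',q]]=[m;m',q],\qquad
 \tau(p\otimes[m,q])=[U'\otimes m,\,p\otimes q]
\]
for $p\in P(U')$. The strength is well defined because $\otimes$ is a bifunctor,
and on generators its axioms are those of the action. We have
$\TT'(\yo W)\cong\LL(J-,W)$. This identifies $\LL$, with its pure morphisms and
whiskering, with the full subcategory of $\widehat\VV_{\TT'}$ on the
representables.

\begin{lem}\label{lem:presheaf}
In this situation the following hold.
\begin{enumerate}
\item A morphism of $\LL$ is central for $\TT'$ iff it commutes with all
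morphisms of $\LL$.
\item $\TT'$ is centralisable, and $\ZZ Q(U)$ consists of the elements which are
central as morphisms $\yo U\to\TT'Q$.
\item Let $\LL_0\subseteq\LL$ be a subcategory of central morphisms which contains
the pure ones and is closed under whiskering. The elements $[m,q]$ with $m$ in
$\LL_0$ form a central submonad $\SC'$ of $\TT'$, and
$\SC'(\yo W)\cong\LL_0(J-,W)$.
\end{enumerate}
\end{lem}
\begin{proof}
Equality of two maps out of $P\otimes\TT'R$ can be tested on generators. So a map
$t\colon P\to\TT'Q$ is central iff each element $t(p)$ commutes with each element
of each $\TT'R$. In particular, $t$ is central iff all the $t(p)$ are, which
gives (2). An element $[m',r]$ is the morphism $m'$ followed by a pure morphism,
which gives (1). For (3), the displayed formulas show that $\SC'$ is a subfunctor
to which $\eta$, $\mu$ and $\tau$ (co)restrict. The laws are inherited because
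the inclusion is monic. The inclusion is central because all its elements are.
For $Q=\yo W$, the element $[m,q]$ corresponds to $m;Jq$, which proves the last
claim.
\end{proof}

\section{Central Submonads that are Centres}\label{sec:rep}

In this section, $\TT$ is a strong monad on a small symmetric monoidal category
$\CC$. We assume neither that $\CC$ is closed nor that $\TT$ is centralisable.

\subsection{Extensions and Zigzags}

\begin{defi}[Extension]
An \emph{extension} of $(\CC,\TT)$ consists of a strong monad $\TT'$ on a
symmetric monoidal category $\DD$, a fully faithful strong symmetric monoidal
functor $E\colon\CC\to\DD$, and a natural isomorphism
$\theta\colon E\TT\cong\TT'E$ compatible with the units, multiplications and
strengths. Its \emph{trace} is the class of morphisms $f$ of $\CC_\TT$ for which
$\bar Ef=\theta\circ Ef$ is central in $\DD_{\TT'}$.
\end{defi}

The compatibility conditions say exactly that $\bar E$ is a functor between the
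Kleisli categories which preserves whiskering, up to the coherence isomorphisms
of $E$. Indeed, $\eta_X$ is a Kleisli identity,
$\mu_X=\id_{\TT\TT X};\id_{\TT X}$, and $\tau_{W,X}$ is the whiskering of
$\id_{\TT X}$ by $W$.

\begin{defi}[Closure]
An \emph{effect class} is a subcategory $\Ac\subseteq\CC_\TT$ which contains the
pure morphisms and is closed under whiskering. It is \emph{central} if
$\Ac\subseteq Z(\CC_\TT)$.

A \emph{path} from $X$ to $Y$ is a composable sequence
$(f_0\mid f_1\mid\dots\mid f_k)$ in $\CC_\TT$, with $k\ge0$, which starts at $X$
and ends at $Y$. Its $k$ bars are called \emph{marks}. Let $\sim$ be the
equivalence relation on paths generated by the \emph{slides}
\[
 (\cdots f;s\mid g\cdots)\sim(\cdots f\mid s;g\cdots),\qquad s\in\Ac .
\]
The \emph{closure} of $\Ac$ is
$\overline\Ac=\{f : (f\mid\id)\sim(\id\mid f)\}$. It contains $\Ac$, and we call
$\Ac$ \emph{closed} if $\overline\Ac=\Ac$.
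\end{defi}

A morphism of strong monads $\iota\colon\SC\Rightarrow\TT$ determines the effect
class $\Ac_\SC$ of morphisms which factor through $\iota$. Its closure can be
described inside $\CC$. Consider
\[
 d_0=\mu_{\TT Y}\circ\TT\iota_{\TT Y},\qquad
 d_1=\TT(\mu_Y\circ\iota_{\TT Y})\qquad\colon\ \TT\SC\TT Y\to\TT\TT Y .
\]

\begin{defi}[Zigzag]
A \emph{zigzag of length $\ell$} for $f\colon X\to\TT Y$ is a sequence
$u_0,\dots,u_\ell\colon X\to\TT\TT Y$ with $u_0=\TT\eta_Y\circ f$ and
$u_\ell=\eta_{\TT Y}\circ f$, such that for $1\le i\le\ell$ there is
$h_i\colon X\to\TT\SC\TT Y$ with
$\{u_{i-1},u_i\}=\{d_0\circ h_i,\,d_1\circ h_i\}$.
\end{defi}

\begin{prop}\label{prop:zigzag}
A morphism belongs to $\overline{\Ac_\SC}$ iff it has a zigzag.
\end{prop}
\begin{proof}
Put $\Phi(a\mid b)=\TT b\circ a$. Then $\Phi(f\mid\id)=\TT\eta\circ f$ and
$\Phi(\id\mid f)=\eta\circ f$. For a slide of $s=\iota\circ s_0$, let
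$h=\TT(\SC b\circ s_0)\circ a$. Naturality of $\iota$ and $\mu$ gives
$d_0\circ h=\Phi(a;s\mid b)$ and $d_1\circ h=\Phi(a\mid s;b)$. So $\Phi$ turns a
chain of slides into a zigzag.

Conversely, let $\varepsilon\colon\TT Y\to Y$ be the Kleisli morphism
$\id_{\TT Y}$. Since $b=Jb;\varepsilon$, we have
$(a\mid b)\sim(\Phi(a\mid b)\mid\varepsilon)$. For $h\colon X\to\TT\SC\TT Y$ it
follows that
\[
 (d_0\circ h\mid\varepsilon)=(h;\iota_{\TT Y}\mid\varepsilon)
 \sim(h\mid\iota_{\TT Y};\varepsilon)\sim(d_1\circ h\mid\varepsilon).
\]
A zigzag therefore gives
$(f\mid\id)\sim(u_0\mid\varepsilon)\sim(u_\ell\mid\varepsilon)\sim(\id\mid f)$.
\end{proof}

We can now state the two main theorems of this section.

\begin{thm}[Representation]\label{th:rep}
For a class $\Ac$ of morphisms of $\CC_\TT$, the following are equivalent:
\begin{enumerate}
\item $\Ac$ is a closed central effect class;
\item $\Ac$ is the trace of an extension;
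\item $\Ac$ is the trace of an extension in which $\DD$ is a presheaf category
with Day convolution, $\TT'$ is centralisable, and $E$ preserves all limits and
internal homs that exist in $\CC$.
\end{enumerate}
If $\CC$ is cartesian, then $\DD$ can be taken cartesian in (3).
\end{thm}

\begin{thm}[Centres]\label{th:centres}
For a central submonad $\iota\colon\SC\Rightarrow\TT$, the following are
equivalent:
\begin{enumerate}
\item every morphism which has a zigzag factors through $\iota$;
\item there is an extension in which $\TT'$ has a centre $\ZZ$ and $\theta$
restricts to an isomorphism $E\SC\cong\ZZ E$.
\end{enumerate}
The extension can be chosen as in Theorem \ref{th:rep}(3). We call $\SC$
\emph{closed} when these conditions hold.
\end{thm}

Necessity comes from the next lemma, and sufficiency from the construction in
\S\ref{sub:time}.

\begin{lem}\label{lem:necessary}
If $\Ac$ is a central effect class, then every morphism in $\overline\Ac$ is
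central. The trace of any extension is a closed central effect class.
\end{lem}
\begin{proof}
Fix $g\colon X'\to Y'$. For a path $(a\mid b)$ with middle object $W$, put
\[
 \Psi(a\mid b)=(a\otimes X');(W\otimes g);(b\otimes Y').
\]
Each $s\in\Ac$ commutes with $g$, so $\Psi$ is invariant under slides. The
equation $\Psi(f\mid\id)=\Psi(\id\mid f)$ says that $f$ commutes with $g$.

The functor $\bar E$ preserves pure morphisms and whiskering, so the trace is an
effect class. It is central because $\bar E$ is faithful. If $f$ lies in the
closure of the trace, apply $\bar E$ to a chain of slides for $f$. This shows
that $\bar Ef$ lies in the closure of $Z(\DD_{\TT'})$, so it is central by the
first part.
\end{proof}

\subsection{The Timestamp Construction}\label{sub:time}

Fix an effect class $\Ac$. Let $\mathbf F$ be the category of finite sets
$a=\{1,\dots,a\}$, for $a\ge0$, and all functions. Put
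\[
 \VV=\CC\times\mathbf F^{\mathrm{op}},\qquad
 (X,a)\otimes(Y,b)=(X\otimes Y,\,a+b).
\]
We think of $(X,a)$ as a value of type $X$ together with $a$ timestamps. If $\CC$
is cartesian, so is $\VV$.

Three operations on paths respect $\sim$. The first is whiskering each component.
The second is concatenation,
\[
 (f_0\mid\dots\mid f_k)\cdot(g_0\mid\dots\mid g_l)
 =(f_0\mid\dots\mid f_k;g_0\mid\dots\mid g_l).
\]
The third is \emph{erasing} a mark, which replaces $f\mid g$ by $f;g$. In
particular, $\overline\Ac$ is closed under whiskering.

\begin{defi}[Timestamp Category]
The category $\LL$ has the same objects as $\VV$. A morphism $(X,a)\to(Y,b)$ is
represented by a pair $(p,u)$, where $p$ is a path from $X$ to $Y$ and
$u\colon b\to a\sqcup\mathrm{marks}(p)$ is a function. The \emph{reduced form} of
a pair is obtained by erasing all marks outside the image of $u$. Two pairs are
identified when their reduced forms have $\sim$-equivalent paths and the same
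function, marks being numbered from left to right. Composition is
\[
 (p,u);(q,v)=(p\cdot q,\,w),\qquad
 w(j)=\begin{cases}u(v(j))&\text{if }v(j)\in b,\\
 v(j)&\text{if }v(j)\in\mathrm{marks}(q).\end{cases}
\]
\end{defi}

Thus each output timestamp is either an input timestamp or a reading of the clock
at one of the marks. Readings that are never used are forgotten, and effects in
$\Ac$ take no time.

A mark unused by $u$ or $v$ is unused by $w$, so reducing the factors does not
change the reduced form of the composite. Concatenation and erasing respect
$\sim$, so composition is well defined. It is associative already on pairs, and
the pairs $(\id,\id)$ are identities. Define $J(g,\varphi)=(Jg,\varphi)$ and
\[
 (W,c)\otimes(p,u)=(W\otimes p,\,\id_c+u),\qquad
 (p,u)\otimes(W,c)=(p\otimes W,\,u+\id_c).
\]
Both whiskerings are functors on $\LL$. We call a pair $(f,\varphi)$ whose path
has no marks \emph{unmarked}.

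\begin{lem}\label{lem:action}
If $f\in\overline\Ac$ is central in $\CC_\TT$, then every unmarked morphism
$(f,\varphi)$ commutes with all morphisms of $\LL$. Moreover, the data above form
a Freyd action.
\end{lem}
\begin{proof}
Let $f\colon X\to Y$, and take $(q,v)$ with $q=(g_0\mid\dots\mid g_k)$ from $X'$
to $Y'$. The two composites to be compared are
\begin{equation}\label{eq:two}
 \bigl((f\otimes X')\cdot(Y\otimes q),\ \varphi+v\bigr)
 \quad\text{and}\quad
 \bigl((X\otimes q)\cdot(f\otimes Y'),\ \varphi+v\bigr).
\end{equation}
Move $f$ through the first path from left to right. It passes each $g_i$ because
it is central. It passes each mark because $f\otimes W\in\overline\Ac$ for all
$W$ and $\sim$ respects concatenation. We arrive at the second path.

This applies to pure morphisms, so left whiskering extends to a bifunctor
$\VV\times\LL\to\LL$. The associator, unitors and symmetry are pure, and they are
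natural with respect to each $g_i$. They can therefore be moved through a path in
the same way. This proves their naturality in $\LL$, and shows that the right
whiskering defined above is the conjugate of the left one.
\end{proof}

Let $\TT'$ be the strong monad on $\DD=\widehat\VV$ induced by $\LL$
(\S\ref{sub:presheaves}), and put $EX=\yo(X,0)$. The \emph{timestamp effect} is
\[
 \nu=\bigl((\id_I\mid\id_I),\,u\bigr)\colon(I,0)\to(I,1),
\]
where $u$ selects the mark. Equivalently, it is a morphism $EI\to\TT'\yo(I,1)$.

\begin{prop}\label{prop:time}
The following hold.
\begin{enumerate}
\item $E$ and $\TT'$ form an extension, with $\TT'EY(X,a)\cong\CC_\TT(X,Y)$. The
functor $E$ preserves all limits and internal homs that exist in $\CC$.
\item An unmarked morphism $(f,\varphi)$ commutes with $\nu$ iff
$f\in\overline\Ac$.
\item If $\Ac$ is central, then the trace is $\overline\Ac$, and the centre of
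$\TT'$ satisfies $\ZZ EY(X,a)\cong\overline\Ac(X,Y)$.
\item If $\Ac$ is central, then $\TT'$ has a central submonad $\SC'$ with
$\SC'EY(X,a)\cong\Ac(X,Y)$.
\end{enumerate}
The bijections in (3) and (4) are restrictions of the one in (1).
\end{prop}
\begin{proof}
(1) There is exactly one function $0\to a$, so $EY(X,a)\cong\CC(X,Y)$. Hence $E$
is fully faithful and preserves limits. It is a composite of strong symmetric
monoidal functors. If $[X,Y]$ exists in $\CC$, then evaluation induces
\[
 [EX,EY](W,a)\cong\DD(\yo(W\otimes X,a),EY)\cong\CC(W\otimes X,Y)
 \cong E[X,Y](W,a).
\]
A reduced morphism of $\LL$ into $(Y,0)$ has no marks. Therefore
\[
 \TT'EY(X,a)\cong\LL((X,a),(Y,0))\cong\CC(X,\TT Y)\cong E\TT Y(X,a),
\]
naturally, and this defines $\theta$. The induced map $\bar E$ sends $f$ to
$(f,\id_0)$. It is a functor and preserves whiskering, as required.

(2) For $(q,v)=\nu$, the paths in \eqref{eq:two} are $(f\otimes I\mid\id)$ and
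$(\id\mid f\otimes I)$. Their mark is used, so both pairs are reduced. They are
identified iff $f\otimes I\in\overline\Ac$. Since the unitors are pure and slide,
this holds iff $f\in\overline\Ac$.

(3) If $f\in\overline\Ac$, then $f$ is central by Lemma \ref{lem:necessary}. So
$(f,\varphi)$ is central for $\TT'$ by Lemmas \ref{lem:action} and
\ref{lem:presheaf}(1). The converse follows from (2). Now apply Lemma
\ref{lem:presheaf}(2).

(4) Apply Lemma \ref{lem:presheaf}(3) to the unmarked morphisms $(s,\varphi)$ with
$s\in\Ac$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rep}]
$(1\Rightarrow3)$ is Proposition \ref{prop:time}, $(3\Rightarrow2)$ is trivial,
and $(2\Rightarrow1)$ is Lemma \ref{lem:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:centres}]
By Proposition \ref{prop:zigzag}, condition (1) says that $\Ac_\SC$ is closed. If
so, Proposition \ref{prop:time}(3) shows that $\theta$ restricts to
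$E\SC Y(X,a)\cong\CC(X,\SC Y)\cong\ZZ EY(X,a)$. Conversely, assume (2). Then
$\bar Ef$ is central iff $Ef$ factors through $E\iota$. As $E$ is fully faithful,
this holds iff $f\in\Ac_\SC$. So $\Ac_\SC$ is a trace, and it is closed.
\end{proof}

Recall that $f\colon X\to\TT Y$ is \emph{thunkable} if
$\TT\eta_Y\circ f=\eta_{\TT Y}\circ f$.

\begin{cor}\label{cor:thunk}
A Kleisli morphism is central in every extension iff it is thunkable.
\end{cor}
\begin{proof}
For $\iota=\eta$ we have $d_0=d_1=\id$. By Proposition \ref{prop:zigzag}, the
closure of the class of pure morphisms is the class of thunkable ones. Every
trace contains this closure by Lemma \ref{lem:necessary}, and one trace equals it
by Proposition \ref{prop:time}(3).
\end{proof}

\section{Examples of Closed and Non-closed Submonads}\label{sec:examples}

\begin{exa}[Writer monads]\label{ex:writer}
Let $H_0$ be a central submonoid of a monoid $H$. Consider $\TT=H\times-$ and
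$\SC=H_0\times-$ on sets, or on finite sets if $H$ is finite. Join pairs in
$H\times H$ by the \emph{moves} $(as,b)\leftrightarrow(a,sb)$, for $s\in H_0$.
Suppose that $f(x)=(z,y)$. Evaluating a zigzag of length $\ell$ for $f$ at $x$
gives a chain of at most $\ell$ moves from $(z,1)$ to $(1,z)$. Conversely, such a
chain gives a zigzag for $z\colon1\to\TT1$. So $\SC$ is closed iff no
$z\notin H_0$ has such a chain.

If $H_0$ is a subgroup of a group $H$, then moves preserve the coset $aH_0$ of the
first component, so $\SC$ is closed. In contrast, $\mathbb N\subseteq\mathbb Z$ is
not closed, because $(-1,0)\leftrightarrow(0,-1)$. The submonad
$\mathbb N\times-$ of $\mathbb Z\times-$ is thus not the centre in any extension.
\end{exa}

\begin{exa}[Colimits]\label{ex:initial}
In Theorem \ref{th:centres} we cannot also ask that $E$ preserve the initial
object. Let $\TT=(-)+1$ on finite sets. Its thunkable morphisms are pure, so the
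identity submonad is closed. Suppose that $\DD$ is cartesian closed and $E0$ is
initial. Then $\TT'(E0\times Q)\cong\TT'E0\cong E1$ is terminal for every $Q$.
Hence failure $1\to\TT0$ is central in $\DD$, although it is not pure.
\end{exa}

The next example shows that long zigzags cannot be replaced by repeated use of
short ones.

\begin{prop}\label{prop:long}
For every odd $m\geq1$ there is a finite commutative monoid $H$, with a submonoid
$H_0$ and an element $d\notin H_0$, such that:
\begin{enumerate}
\item the shortest chain of moves from $(d,1)$ to $(1,d)$ has length $m+2$;
\item no other element outside $H_0$ has such a chain.
\end{enumerate}
\end{prop}
\begin{proof}
Take \emph{atoms} $v_0,\dots,v_m,e_1,\dots,e_m$, and call the sets
$\{v_{j-1},e_j,v_j\}$ \emph{triples}. Two distinct atoms lie in at most one
triple. The elements of $H$ are $1$, $0$, $d$, the atoms $a$, and a symbol
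$\bar a$ for each atom. Let $1$ be neutral. Put $ab=\bar c$ if $\{a,b,c\}$ is a
triple, put $a\bar a=\bar aa=d$, and let all other products be $0$. In either
bracketing, a product of three elements different from $1$ is $d$ if they form a
triple and $0$ otherwise. So $H$ is a commutative monoid. Let
\[
 H_0=\{1,0,e_1,\dots,e_m,\bar v_0,\bar v_m\}.
\]
This is a submonoid, since any two of its elements other than $1$ have product
$0$.

Moves preserve the product $z$ of a pair, and we may ignore those with $s=1$. Let
$z\notin H_0$. If $z$ is an atom, there are no moves. If $z=\bar c$, each move
joins $(z,1)$ to a pair $(v_i,e_j)$, or joins $(1,z)$ to a pair $(e_j,v_i)$. This
proves (2). If $z=d$, the moves are exactly those joining
\begin{itemize}
\item $(d,1)$ to $(v_0,\bar v_0)$, $(v_m,\bar v_m)$ and each $(\bar e_j,e_j)$;
\item $(1,d)$ to $(\bar v_0,v_0)$, $(\bar v_m,v_m)$ and each $(e_j,\bar e_j)$;
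\item $(v_i,\bar v_i)$ to $(\bar v_j,v_j)$ when $|i-j|=1$.
\end{itemize}
A move of the last kind changes both the position of the bar and the parity of
the index. So a shortest chain must run from index $0$ to index $m$, or the
reverse. This is possible since $m$ is odd, and it takes $m+2$ moves in total.
\end{proof}

\section{Computational Interpretation}\label{sec:calculus}

A \emph{centre-model} is a CSC-model in which $\SC$ is the centre of $\TT$. A
CSC-model is \emph{closed} if its central submonad is closed. Every centre-model
is closed, by Lemma \ref{lem:necessary}.

We apply \S\ref{sec:rep} to CSC-models. The functor $E$ of \S\ref{sub:time} then
preserves finite products and exponentials, and it is injective on objects. On
objects of its image we may therefore replace the chosen products, exponentials
and values of the monads by isomorphic ones, so that $E$ preserves them strictly.
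Taking $\Ac=\Ac_\SC$, we obtain a fully faithful morphism of models into
$(\DD,\TT',\SC')$. If the model is closed, we also obtain one into the
centre-model $(\DD,\TT',\ZZ)$.

\subsection{The Centre Calculus}

For a theory $\Th$, let $\Th[G]$ be $\Th$ with one fresh ground type $G$ and no
new constants or axioms. Using products, we may restrict attention to terms with
one free variable.

\begin{defi}[Generic Centrality]
A term $x:A\vdash M:\TT B$ of $\Th$ is \emph{generically central} if $\Th[G]$
proves, in the context $x:A,\,n:\TT G$,
\begin{equation}\label{eq:generic}
 \doo_\TT\,y\leftarrow M;\,g\leftarrow n;\,\ret_\TT\langle y,g\rangle
 =\doo_\TT\,g\leftarrow n;\,y\leftarrow M;\,\ret_\TT\langle y,g\rangle .
\end{equation}
\end{defi}

\begin{defi}[Centre Calculus]
The \emph{Centre Calculus} is CSC with the rule
\[
 \frac{x:A\vdash M:\TT B\qquad\text{equation \eqref{eq:generic}, with $G$ fresh}}
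 {\vdash\lceil x.M\rceil:A\to\SC B\qquad\quad
  x:A\vdash\iota(\lceil x.M\rceil\,x)=M:\TT B}\quad(\ZZ).
\]
Precisely, let $\Th_0=\Th$. Let $\Th_{i+1}$ extend $\Th_i$ by the displayed
constant and axiom for every generically central term of $\Th_i$. The judgements
of the Centre Calculus over $\Th$ are those of the theory
$\Th^\ZZ=\bigcup_i\Th_i$.
\end{defi}

The timestamp model gives an exact description of the premise.

\begin{prop}\label{prop:generic}
For a term $x:A\vdash M:\TT B$ of a theory $\Th$, the following are equivalent:
\begin{enumerate}
\item $M$ is generically central;
\item $M$ has a zigzag in $\Syn(\Th)$;
\item $\sem M$ is central for every sound interpretation of $\Th$ in a CSC-model.
\end{enumerate}
\end{prop}
\begin{proof}
$(1\Rightarrow2)$: Embed $\Syn(\Th)$ in $(\DD,\TT',\SC')$ as above. This gives a
sound interpretation of $\Th$, which we extend to $\Th[G]$ by
$\sem G=\yo(1,1)$. By (C1), equation \eqref{eq:generic} holds in $\DD$.
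Substituting $\nu$ for $n$ shows that $\bar E[M]$ commutes with $\nu$. Now apply
Propositions \ref{prop:time}(2) and \ref{prop:zigzag}.

$(2\Rightarrow3)$: Morphisms of models preserve zigzags. So $\sem M$ has a zigzag
by (C2), and it is central by Lemma \ref{lem:necessary}.

$(3\Rightarrow1)$: Apply (3) to the canonical interpretation in $\Syn(\Th[G])$,
which is complete.
\end{proof}

\subsection{Soundness, Completeness and Internal Language}

\begin{thm}[Soundness and Completeness]\label{th:complete}
Let $\Th$ be any theory.
\begin{enumerate}
\item Every sound interpretation of $\Th$ in a closed model, and in particular in
a centre-model, extends uniquely to a sound interpretation of $\Th^\ZZ$.
\item The model $\Syn(\Th^\ZZ)$ is closed.
\item $\Th^\ZZ$ has a sound and complete interpretation in a centre-model on a
presheaf topos. In it, every morphism $\sem A\to\sem B$ is the denotation of a
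term, and a term of type $\TT B$ denotes a central morphism iff it is provably of
the form $\iota N$.
\end{enumerate}
Consequently, an equation holds under all sound interpretations of $\Th$ in
centre-models iff it is derivable in the Centre Calculus over $\Th$.
\end{thm}
\begin{proof}
(1) Suppose that the interpretation has been extended to $\Th_i$, and let $M$ be
generically central in $\Th_i$. By Proposition \ref{prop:generic} and (C2),
$\sem M$ has a zigzag. Hence $\sem M=\iota\circ h$ for a unique $h$. The new axiom
holds iff $\lceil x.M\rceil$ denotes the exponential transpose of $h$. This gives
a unique sound extension to $\Th_{i+1}$, and then to the union.

(2) A term with a zigzag in $\Syn(\Th^\ZZ)$ is generically central in $\Th^\ZZ$ by
Proposition \ref{prop:generic}. Derivations are finite, so it is generically
central in some $\Th_i$. The axiom added in $\Th_{i+1}$ factors it through
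$\iota$.

(3) By (2) and Theorem \ref{th:centres}, $\Syn(\Th^\ZZ)$ embeds in a centre-model
on a presheaf topos. Compose this embedding with the canonical interpretation.
Completeness holds because $E$ is faithful and injective on objects. Definability
holds because $E$ is full. The last claim holds because the trace is $\Ac_\SC$.
\end{proof}

\begin{thm}[Internal Language]\label{th:internal}
The following hold.
\begin{enumerate}
\item For every closed model $\CC$, and in particular for every centre-model,
$\CC\simeq\Syn(\Lang(\CC)^\ZZ)$.
\item For every theory $\Th$, we have $\Th^\ZZ\simeq\Lang(\Syn(\Th^\ZZ))$.
\item A CSC-model is equivalent to some $\Syn(\Th^\ZZ)$ iff it is closed, and this
holds iff it has a fully faithful morphism into a centre-model.
\end{enumerate}
\end{thm}
\begin{proof}
First note that a model with a fully faithful morphism into a closed model is
closed. Indeed, the morphism preserves zigzags and reflects factorisations
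through $\iota$. In particular, closedness is invariant under equivalence.

(1) Let $\Th=\Lang(\CC)$. By (C3), $\Syn(\Th)\simeq\CC$ is closed. By Theorem
\ref{th:complete}(1), the canonical interpretation of $\Th$ extends to $\Th^\ZZ$.
This gives a morphism $r\colon\Syn(\Th^\ZZ)\to\Syn(\Th)$ with $r\circ j=\id$,
where $j$ is induced by the inclusion of theories. The morphisms $j\circ r$ and
$\id$ give two interpretations of $\Th^\ZZ$ in the closed model $\Syn(\Th^\ZZ)$
which agree on $\Th$. By uniqueness they are equal. So $j$ is an isomorphism.

(2) This is (C3) for the theory $\Th^\ZZ$.

(3) Combine the first paragraph, (1), Theorem \ref{th:complete}(2) and Theorem
\ref{th:centres}.
\end{proof}

\subsection{Optimality}

By Proposition \ref{prop:generic}, the rule $(\ZZ)$ applies exactly to the terms
which have a zigzag. Let $(\ZZ_\ell)$ be its restriction to terms with a zigzag of
length at most $\ell$. We allow $(\ZZ_\ell)$ to be used repeatedly, as in the
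definition of $\Th^\ZZ$.

\begin{thm}\label{th:sharp}
The following hold.
\begin{enumerate}
\item For every $\ell$ there is a finite theory, and an equation which holds in
all its centre-models but is not derivable using $(\ZZ_\ell)$. In particular, CSC
is incomplete for centre-models.
\item The class of CSC-models which embed fully faithfully in centre-models is not
finitely axiomatisable in first-order logic.
\item There is a theory $\Th$ such that no calculus which extends $\Th$, has the
same types, and is sound for the centre-models of $\Th$, has a centre-model as its
syntactic model.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Take $H,H_0,d$ from Proposition \ref{prop:long}, with $m+2>\ell$. The theory
has a ground type $B$ and constants $b:B$, $p:\TT1\to B$, $t_z:\TT1$ for $z\in H$,
and $s_z:\SC1$ for $z\in H_0$. Its axioms are
\[
 t_1=\ret_\TT{*},\qquad \doo_\TT\,x\leftarrow t_z;t_{z'}=t_{zz'},\qquad
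 \iota s_z=t_z,\qquad y:\SC1\vdash p(\iota y)=b .
\]
In any model, the chain of moves for $d$ gives a chain of slides for $t_d$. So in
a centre-model $t_d$ factors through $\iota$, and $p\,t_d=b$ holds.

Now interpret the theory in finite sets, with $\TT=H\times-$ and
$\SC=H_0\times-$. Let $\sem B=\{0,1\}$ and $\sem b=1$, and let $\sem p$ be the
indicator function of $H_0$. By Example \ref{ex:writer} and Proposition
\ref{prop:long}, every morphism with a zigzag of length at most $\ell$ factors
through $\iota$. As in Theorem \ref{th:complete}(1), the interpretation therefore
extends soundly to all uses of $(\ZZ_\ell)$. But $\sem{p\,t_d}=0$.

(2) We use the language with sorts for objects and morphisms, and symbols for the
structure of a CSC-model. The statement that every morphism with a zigzag of
length at most $\ell$ factors through $\iota$ is a sentence $\varphi_\ell$. By
Theorem \ref{th:internal}(3), the class is defined by the axioms of CSC-models
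together with all the $\varphi_\ell$. If finitely many sentences defined it,
compactness would give an $\ell$ such that every CSC-model of $\varphi_\ell$ is
closed. The model in (1) refutes this.

(3) Let $\CC$ be the model on finite sets with $\TT=\mathbb Z/2\times-$ and
$\SC=\id$, and let $\Th=\Lang(\CC)$. Let $t:\TT1$ denote the non-trivial element.
As $\TT$ is commutative, $\Th$ proves that $t$ commutes with a variable of type
$\TT B$, for every type $B$. So $t$ is central in the syntactic model of any
calculus which extends $\Th$ and has the same types. If that model were a
centre-model, the calculus would prove $t=\iota N$ for some $N$. But $\CC$ is
closed by Example \ref{ex:writer}, so Theorem \ref{th:centres} gives a
centre-model of $\Th$ in which $t$ is not central. This contradicts soundness.
\end{proof}

\section{Completeness for a Centre on Sets}\label{sec:set}

We now consider the \emph{pure} calculus, which has countably many ground types
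and no constants or axioms. For a monoid $H$, let $\PP_HX$ be the set of subsets
of $H\times X$. This is the monad for nondeterminism with output: its unit is
$x\mapsto\{(1,x)\}$, and binding $t$ to a function $k$ gives
$\{(ww',y):(w,x)\in t,\ (w',y)\in k(x)\}$.

Let $H_\infty=H_0\times\Sigma_1^*$, where $H_0$ is the free commutative monoid on
a set $\Sigma_0$, the monoid $\Sigma_1^*$ is free on $\Sigma_1$, and both
alphabets are countably infinite. The centre of $\PP_{H_\infty}$ is $\PP_{H_0}$.
Indeed, the elements of $\PP_{H_0}X$ are clearly central. Conversely, if $t$
commutes with the output of a letter $c\in\Sigma_1$, then for each
$\Sigma_1$-word $w$ occurring in $t$ we have $cw=w'c$ for some $w'$. So $w$ is
empty or ends in $c$. Using two different letters, we see that $w$ is empty.

\begin{thm}\label{th:set}
For terms $\Gamma\vdash M,N:A$ of the pure calculus, the following are equivalent:
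\begin{enumerate}
\item $\Gamma\vdash M=N:A$ is derivable in CSC;
\item $\sem M=\sem N$ in $\Set$, where $\TT=\PP_{H_\infty}$, $\SC$ is its centre,
and each ground type denotes $\mathbb N$;
\item $\sem M=\sem N$ in $\Set$ whenever $\TT=\PP_H$ for a finite monoid $H$,
$\SC$ is its centre, and each ground type denotes a finite set.
\end{enumerate}
These conditions are decidable. Moreover, a term of type $\TT A$ is central in the
model of (2) iff it is provably of the form $\iota N$.
\end{thm}

By Theorem \ref{th:complete}(1), it follows that $(\ZZ)$ proves no new equations
between pure terms. The proof of the theorem uses three lemmas.

We take countably infinitely many variables of each type, and identify
$\alpha$-equivalent terms. \emph{Neutral} terms $e$ and \emph{normal} terms $v$
are given by
\begin{align*}
 e&::=x\ \mid\ e\,v\ \mid\ \pi_ie,\\
 v&::=e\ (\text{at ground type})\ \mid\ *\ \mid\ \langle v,v\rangle\ \mid\
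 \lambda x.v\ \mid\
 \doo_\XX\,x_1\leftarrow b_1;\dots;x_k\leftarrow b_k;\,\ret_\XX v .
\end{align*}
Here $k\geq0$. Each $b_i$ is a neutral term $e_i$ of type $\XX A_i$ or, when
$\XX=\TT$, possibly $\iota e_i$ with $e_i$ neutral of type $\SC A_i$. The $i$-th
binding is \emph{central} if $e_i$ has type $\SC A_i$.

Let $\approx$ be the congruence generated by exchanging two adjacent bindings, of
which at least one is central, when neither bound variable is free in $b_i$ or
$b_{i+1}$. It preserves free variables, and its classes $[v]$ are finite. It
implies provable equality in any context containing the free variables. For
$\XX=\TT$ this is the centrality axiom. For $\XX=\SC$, apply $\iota$ and use its
injectivity.

\begin{lem}\label{lem:nf}
Every term $\Gamma\vdash M:A$ is provably equal in $\Gamma$ to a normal term.
\end{lem}
\begin{proof}
Define when $M$ is \emph{reducible} in $\Gamma$, by induction on $A$.
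\begin{itemize}
\item At a ground type: $M$ is provably equal to a neutral term.
\item At $1$: always. At a product: both projections of $M$ are reducible.
\item At a function type: $MN$ is reducible in $\Gamma'$ whenever
$\Gamma'\supseteq\Gamma$ and $N$ is reducible in $\Gamma'$.
\item At $\XX B$: $M$ is provably equal to
$\doo_\XX\,\vec x\leftarrow\vec b;\ret_\XX V$, where $\vec b$ is as in the grammar
and $V$ is reducible in $\Gamma,\vec x$.
\end{itemize}
Reducibility is preserved by provable equality, bijective renaming and weakening.
A simultaneous induction on types, using the $\eta$-laws, shows that neutral terms
are reducible and that reducible terms are provably equal to normal ones. At
$\XX B$ the law used is $e=\doo_\XX\,x\leftarrow e;\ret_\XX x$.

We show by induction on $M$ that $M\sigma$ is reducible for every substitution
$\sigma$ of reducible terms. The cases of the $\lambda$-calculus are the usual
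ones, and for $\ret$ we take $k=0$. For $\iota$, push $\iota$ through the bindings
by the equations of \S\ref{sub:csc}. For $\doo_\XX\,x\leftarrow M;N$, write
$M\sigma=\doo_\XX\,\vec x\leftarrow\vec b;\ret_\XX V$ with $V$ reducible. By the
monad laws, the substituted term equals
$\doo_\XX\,\vec x\leftarrow\vec b;N\sigma[x\mapsto V]$. The body is reducible in
the extended context by induction, and we concatenate the two lists of bindings.
Finally, take $\sigma$ to be the identity.
\end{proof}

We describe the model of Theorem \ref{th:set}(2) in terms of syntax, which is
possible because all the sets involved are countably infinite. A ground type
denotes the set of classes $[e]$ of neutral terms of that type. The alphabet
$\Sigma_0$ consists of the pairs $([e],y)$ with $e:\SC A$ neutral and $y:A$ a
variable, for all $A$. The alphabet $\Sigma_1$ is defined likewise with
$e:\TT A$.

By induction on $A$, we define an element $\up[e]\in\sem A$ for each neutral
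$e:A$, and a relation $a\Vdash v$ between $\sem A$ and normal terms of type $A$.
For $a\in\sem A$, let $\dn a$ be a chosen $v$ with $a\Vdash v$ if there is one,
and an arbitrary normal term of type $A$ otherwise.
\begin{itemize}
\item At a ground type, $\up[e]=[e]$, and $a\Vdash e$ iff $a=[e]$.
\item At $1$, $\up[e]=*$ and $*\Vdash*$. At a product,
$\up[e]=(\up[\pi_1e],\up[\pi_2e])$ and $\Vdash$ is componentwise.
\item At a function type, $\up[e](a)=\up[e\,(\dn a)]$. We put
$f\Vdash\lambda x.v$ iff $f(\up[y])\Vdash v[y/x]$ for all variables $y$ of the
type of $x$.
\item At $\XX A$, $\up[e]=\{(([e],y),\up[y]): y\text{ a variable of type }A\}$. We
put $t\Vdash\doo_\XX\,\vec x\leftarrow\vec b;\ret_\XX v$ iff
$t=\{(w_{\vec y},a_{\vec y})\}_{\vec y}$ for some elements
$a_{\vec y}\Vdash v[\vec y/\vec x]$. Here $\vec y$ ranges over all tuples of
variables with the types of $\vec x$, and
\[
 w_{\vec y}=\prod_{i=1}^k
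 \bigl(\,[\,e_i[y_1/x_1,\dots,y_{i-1}/x_{i-1}]\,],\ y_i\bigr)\in H_\infty .
\]
\end{itemize}

\begin{lem}\label{lem:unique}
If $a\Vdash u$ and $a\Vdash u'$, then $u\approx u'$.
\end{lem}
\begin{proof}
We use induction on the type. Ground, unit and product types are immediate. At a
function type, apply the induction hypothesis to $a(\up[y])$, with $y$ not free in
$u$ or $u'$.

At a monadic type, choose for the bindings of $u$ a tuple $\vec y$ of distinct
variables which are not free in $u$ or $u'$. The element
$(w_{\vec y},a_{\vec y})$ of $a$ equals $(w'_{\vec z},a'_{\vec z})$ for some tuple
$\vec z$, where primes refer to $u'$. Since $w_{\vec y}=w'_{\vec z}$, the tuple
$\vec z$ is a permutation of $\vec y$. Rename the bound variables of $u$ to
$\vec y$ and those of $u'$ to $\vec z$. The same equality shows that each variable
is bound to $\approx$-equivalent terms in $u$ and $u'$, and that the non-central
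bindings occur in the same order. The returned terms are $\approx$-equivalent by
induction.

Consider the partial order on bindings generated by the order of the non-central
ones, and by placing the binding of $y_i$ before each binding whose term contains
$y_i$ free. It is the same for $u$ and $u'$, because $\approx$ preserves free
variables. Both lists of bindings are linear extensions of it. Any two linear
extensions of a finite partial order are connected by exchanges of adjacent
incomparable elements. Each such exchange is an instance of $\approx$.
\end{proof}

\begin{lem}\label{lem:eval}
Let $\sigma$ be a type-preserving map from variables to variables, and let
$\rho_\sigma(x)=\up[\sigma x]$. Then $\sem e\rho_\sigma=\up[e\sigma]$ for neutral
$e$, and $\sem v\rho_\sigma\Vdash v\sigma$ for normal $v$.
\end{lem}
\begin{proof}
We use simultaneous induction on $e$ and $v$, for all $\sigma$. Variables,
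projections, pairs, $*$ and ground terms are immediate. For an application, the
induction hypothesis and Lemma \ref{lem:unique} give
$\dn(\sem v\rho_\sigma)\approx v\sigma$. Hence
$\sem{e\,v}\rho_\sigma=\up[(e\sigma)(v\sigma)]$. For an abstraction,
\[
 \sem{\lambda x.v}\rho_\sigma(\up[y])=\sem v\rho_{\sigma[x\mapsto y]}
 \Vdash v\sigma[x\mapsto y].
\]
For a monadic normal term, the first binding denotes $\up[e_1\sigma]$. So it
chooses a variable $y_1$, outputs $([e_1\sigma],y_1)$, and continues in the
environment $\rho_{\sigma[x_1\mapsto y_1]}$. Repeating this for each binding, the
term denotes
$\{(w_{\vec y},\sem v\rho_{\sigma[\vec x\mapsto\vec y]})\}_{\vec y}$, where
$w_{\vec y}$ is computed from the substituted term. The induction hypothesis for
$v$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:set}]
By soundness, (1) implies (2) and (3). Let $v,v'$ be normal forms of $M,N$, given
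by Lemma \ref{lem:nf}.

$(2\Rightarrow1)$: By soundness and Lemma \ref{lem:eval}, the element
$\sem v\rho_\id=\sem{v'}\rho_\id$ is related to both $v$ and $v'$. So
$v\approx v'$ by Lemma \ref{lem:unique}, and $M=N$ is derivable. This also shows
that (1) is equivalent to $v\approx v'$. The latter is decidable, and normal forms
can be found by enumerating derivations.

If $M:\TT A$ is central, then the non-empty set $\sem v\rho_\id$ involves no
letter of $\Sigma_1$. So all bindings of $v$ are central, and $v$ is provably of
the form $\iota N$. The converse is clear.

$(3\Rightarrow1)$: We truncate the model. Let $n$ bound the number of nodes in the
syntax trees of $v$ and $v'$. Let $\Theta$ be a finite set of types, closed under
subexpressions, which contains the types in $\Gamma$ and the types of all subterms
of $v$ and $v'$. For each type in $\Theta$, choose a finite set of at least $3n$
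variables, including those of that type in $\Gamma$. Call a neutral or normal term
\emph{small} if it has at most $n$ nodes, its subterms have types in $\Theta$, and
its free variables are chosen ones. Smallness is invariant under $\approx$, and
there are finitely many small terms. Repeat the construction for the types in
$\Theta$, with these changes.
\begin{itemize}
\item The variables $y$, $\vec y$ and the values of $\sigma$ are chosen ones, and
$\Vdash$ is defined only for small normal terms.
\item A ground type denotes the set of small neutral classes with one extra point.
If $e$ is not small, then $\up[e]$ is this point at a ground type, and is
$\emptyset$ at a monadic type.
\item The letters are the pairs $([e],y)$ with $e$ small and $y$ chosen. The monoid
$H$ is obtained from $H_0\times\Sigma_1^*$ by identifying all elements of length
greater than $n$ with a zero. It is finite.
\end{itemize}
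Let $\SC$ be the centre of $\PP_H$. The letters of $\Sigma_0$ are central in $H$,
so $\up[e]$ lies in the centre when $e:\SC A$. The proof of Lemma \ref{lem:unique}
applies unchanged. It uses only words of length at most $n$, which the quotient
does not identify, and it needs at most $n$ variables that are not free in two
small terms. The proof of Lemma \ref{lem:eval} applies whenever $e\sigma$ or
$v\sigma$ is small, because all the terms met in the induction are then small. So
$\sem M=\sem N$ in this finite model again implies $v\approx v'$.
\end{proof}

\section{Conclusion and Future Work}

A central submonad is the centre in some extension exactly when it is closed under
zigzags. One additional rule therefore turns CSC into a sound and complete
calculus for the centre, and into an internal language for centre-models and their
full submodels. Without axioms, a single centre on $\Set$ is already complete.

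Like CSC, our calculus has no sum types. Example \ref{ex:initial} shows that
extensions which preserve finite coproducts force more morphisms to be central,
and we do not know an intrinsic description of their traces. A second direction
concerns commutants. Proposition \ref{prop:time}(2) does not assume that $\Ac$ is
central, so every closed effect class consists of exactly those morphisms that
commute with one effect of some extension. This may serve as a starting point for
the calculus of commutants proposed in \cite{CLZ}.

\end{document}
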